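# Collision Density and the Onset of Grand Canonical Strangeness Production

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Central nuclear collisions produce more strange hadrons per pion than pp collisions do. The statistical model attributes this to exact charge conservation, which suppresses the yields of a small system. If singly strange hadrons have density $n$, a hadron of strangeness $s$ in a volume $V$ is suppressed by [1]

$$F_s=I_s(nV)/I_0(nV).\tag{1}$$

The SPS data do not scale with size alone: central collisions of light nuclei are more enhanced than peripheral Pb+Pb collisions with the same number of participants. Stock [2] proposed that the controlling variable is the space-time density of collisions, acting through quantum coherence of the fireball. He also noted that the statistical model contains no such variable.

In this paper I put that variable into the partition function and solve the resulting model with error bounds. The fireball consists of cells. Each conserves its charges exactly and takes part in $K$ charge exchanges with its neighbours, on average. For a compact fireball, Eq. (1) is replaced by

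$$F_s=\lambda^{s^2}\,\frac{I_s(\lambda nV)}{I_0(\lambda nV)}\,\bigl[1+O(K^{-4/3})\bigr],\tag{2}$$

uniformly in $V$ and $n$. The factor $\lambda$ is explicit, and approaches $e^{-0.758/K}$ in a large fireball with dilute strangeness. I prove the corresponding formula for the complete hadron spectrum, with baryon number, electric charge and strangeness all conserved.

Two further results follow. There is a threshold between $K=2$ and $K=3.04$, below which no increase of the volume removes the suppression of a rare charge. The same ensemble also determines the balance function.

### 1.1 The Correlation Volume

Earlier work treats local conservation in three ways.

- The volume in Eq. (1), or in its extension to the full spectrum, is replaced by a correlation volume $V_c$ fitted to data. This remains the standard practice [3].
- The fireball is divided into clusters, with free redistribution of charge inside each and none between them. Examples are string percolation, which links cluster size to collision density by simulation, the core-corona model [4], and causal clusters [5].
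- A correlation of finite range between balancing charges is prescribed [6]. This describes fluctuations, but it does not derive the suppression of mean yields from that range.

The ensemble below contains the correlation-volume and cluster prescriptions as the cases of zero or infinite exchange. It solves the intermediate case, and gives yields and balancing correlations from a single weight. I know of no earlier statistical hadronization model that does this at finite exchange rate.

### 1.2 Methods

The partition function turns out to be that of a plane rotator (XY) model in an external field, through the familiar relation between rotators and integer currents [7]. I use Ginibre's inequality [8], Mermin's argument [9], Gaussian domination and chessboard estimates [10], and local Ward identities [11].

The spin-wave expansion of the rotator in infinite volume and zero field was justified in [12]. Finite-volume formulae of the type (2), in which short waves renormalize the zero mode, are known from the effective theory of Goldstone bosons [13]. Neither result is assumed here. A fireball requires estimates that hold uniformly in field and volume, for several coupled charges, and these are proved below.

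## 2 Hadron Multiplicities with Local Conservation

Consider a finite network of cells $r$ and links $e$. Charges are integer vectors $p$, either $(B,Q,S)$ or $S$ alone. Let $z_{p,r}$ be the grand canonical Boltzmann multiplicity, in cell $r$, of all hadrons with charge $p\ne0$. Neutral hadrons factor out.

The cells start neutral. Collisions move the charge $p$ along the oriented link $e$ a Poisson number $l_{p,e}$ of times, with a priori mean $j_{p,e}$. I take these means to be proportional to the local collision density times the duration of the dense stage. Throughout, $z_p=z_{-p}$ and $j_p=j_{-p}$, and finitely many are nonzero.

The model assumption is that of Fermi's golden rule. The weight of an outcome is the probability of the exchanges times the phase space of the hadrons:

$$P(l,N)\propto\prod_{e,p}\frac{j_{p,e}^{\,l_{p,e}}}{l_{p,e}!}\;\prod_{r,p}\frac{z_{p,r}^{\,N_{p,r}}}{N_{p,r}!}\;\prod_r\delta\Bigl(\sum_p pN_{p,r}-\text{net inflow into }r\Bigr).\tag{3}$$

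I call this the exchange ensemble. The usual equivalent global cluster [14] weights the cell charges by phase space alone.

Write each Kronecker delta as an integral over angles $\theta_r$, one for each conserved charge. The sums exponentiate, and the partition function is proportional to $\int e^{-H}\prod_r d\theta_r$, with

$$H=\sum_rU_r(\theta_r)+\sum_{e,p}j_{p,e}\,(1-\cos p\cdot\nabla_e\theta),\qquad U_r(\theta)=\sum_pz_{p,r}(1-\cos p\cdot\theta).\tag{4}$$

Here $\nabla_e$ is the difference across a link. Differentiation with respect to a fugacity gives the ratio of the primary yield at charge $q$ to its grand canonical value:

$$F_{q,r}=\langle\cos q\cdot\theta_r\rangle .\tag{5}$$

The simplest case is the *minimal gas*. Only strangeness is conserved, $z_{\pm1}=x/2$, $j_{\pm1}=J/2$, and multi-strange hadrons are rare probes. This is the approximation behind Eq. (1). For cells of volume $v$ one has $x=nv$, and $K$ is the sum of $J$ over the links of a cell.

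The minimal gas also covers a uniform nonzero baryon density, with $x=2\sqrt{z_1z_{-1}}$. Total strangeness vanishes, so a strangeness fugacity that equalizes $z_1$ and $z_{-1}$ leaves (3) unchanged.

For a general spectrum define

$$\chi_r=\sum_pz_{p,r}\,pp^T,\qquad D_e=\sum_pj_{p,e}\,pp^T,$$

$$(\psi,A\psi)=\sum_r\psi_r\cdot\chi_r\psi_r+\sum_e\nabla_e\psi\cdot D_e\nabla_e\psi ,$$

and assume that each $\chi_r$ is positive definite.

**Theorem 1 (any geometry).** $F_{q,r}$ is nonnegative and nondecreasing in every $z_{\pm p}$ and $j_{\pm p}$. It lies between the canonical factors of the isolated cell and of the whole fireball. Moreover,

$$F_{q,r}\le(1+g)^{-1/2},\qquad g=q\cdot(A^{-1})_{rr}\,q.\tag{6}$$

*Proof.* Ginibre's inequality [8] applies when $-H$ is, up to a constant, a nonnegative combination of cosines of integer linear forms in the angles. It states that all such cosines have nonnegative means and nonnegative covariances. This gives positivity and monotonicity. Removing all links isolates the cell. Joining all cells by infinitely strong exchange of unit charges makes all $\theta_r$ equal, which is the canonical ensemble of the whole fireball.

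For (6), let $A\psi=q\delta_r$ and $\partial=\sum_{r'}\psi_{r'}\cdot\partial/\partial\theta_{r'}$. Integration by parts gives

$$\langle\sin(q\cdot\theta_r)\,\partial H\rangle=gF_{q,r},\qquad\langle(\partial H)^2\rangle=\langle\partial^2H\rangle\le(\psi,A\psi)=g.$$

By Cauchy–Schwarz, $gF_{q,r}^2\le\langle\sin^2q\cdot\theta_r\rangle\le1-F_{q,r}^2$. ∎

## 3 AA Collisions in the Exchange Ensemble

Take a homogeneous periodic box of $N$ cells, with nearest-neighbour links and even sides of length at least four. Its dimension may be one, two or three, representing a tube, a slab or a compact fireball. Free surfaces are treated in Section 5.1.

Choose scales $x,J>0$ and a constant $\kappa\ge2$ such that

- $z_p\ge x/2$ and $j_p\ge J/2$ for every unit charge $p$;
- $\sum_pz_p\le\kappa x$ and $\sum_pj_p\le\kappa J$;
- all charges that occur, including $q$, have length at most $\kappa$.

The unit charges are those of the neutron, $\pi^+$, $K^0$ and their antiparticles. From now on, constants $C$ and $O(\cdot)$ depend on $\kappa$ only. They are independent of $x$, $J$ and the box.

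Let $\varepsilon(k)=2\sum_\mu(1-\cos k_\mu)$ be the eigenvalues of the lattice operator $-\Delta$. Put $X=Nx$ and

$$\Gamma=\frac1N\sum_k\bigl(\chi+\varepsilon(k)D\bigr)^{-1},\qquad\gamma=\frac1N\sum_k\frac1{x+J\varepsilon(k)},\qquad W=\frac1N\sum_{k\ne0}\frac1{\varepsilon(k)}.$$

Then $g=q\cdot\Gamma q$ and $\gamma/\kappa^3\le\Gamma\le\gamma$. In the minimal gas $\Gamma=\gamma$.

**Theorem 2 (approach to the grand canonical limit).**

$$1-\tfrac12\,q\cdot\Gamma q-C\gamma^2\;\le\;F_q\;\le\;(1+q\cdot\Gamma q)^{-1/2}.\tag{7}$$

In the minimal gas there are the explicit lower bounds

$$F_s\ge1-s^2\min\bigl(2\gamma,\ \tfrac12\gamma+9\gamma^2\bigr),\qquad F_2\ge1-2\gamma.\tag{8}$$

The next theorem also covers small fireballs, where $F_q$ may be arbitrarily close to zero. Write $F_q^{C}[z]$ for the ordinary canonical factor of the whole box. Define

$$\Gamma'=\Gamma-(N\chi)^{-1},\qquad\lambda_p=e^{-p\cdot\Gamma'p/2},\qquad w=W/J.$$

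**Theorem 3 (onset curves at every volume).**

$$\bigl|\,F_q-\lambda_q\,F^C_q[\lambda_pz_p]\,\bigr|\;\le\;C\,w^{4/3}\,F^C_q[z].\tag{9}$$

Also $F_q=F_q^C[z]\,(1+O(w))$, so (9) bounds the relative error when $w$ is small.

To this accuracy, a finite collision density is included in a canonical calculation by multiplying every fugacity by $\lambda_p$. The volume remains the true volume, and no correlation volume is needed.

For a cube of side $L$ we have $K=6J$. Write $k=2\pi m/L$ with $|m_\mu|\le L/2$, so that $\varepsilon\ge16|m|^2/L^2$. At most $26i^2$ vectors have $\max_\mu|m_\mu|=i$, and hence $W\le13/16$. As $L\to\infty$, $W$ tends to Watson's integral $W_\infty=0.2527\ldots$. Theorem 3 therefore gives Eq. (2), with $\lambda=e^{-(\gamma-1/X)/2}$. For $s=2,3$ these are the hyperon onset curves whose measurement was called for in [2].

Separating the term $k=0$, and using Jensen's inequality for the lower bound, we also find for the cube

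$$\max\Bigl(\frac1X,\frac1{x+K}\Bigr)\le\gamma\le\frac1X+\frac6{x+K}.\tag{10}$$

By Theorem 2, **the yields tend to their grand canonical values if and only if both $X\to\infty$ and $x+K\to\infty$.** Unless a single cell is already grand canonical, large size and high collision density are both necessary, and together they suffice. This proves, within the ensemble (3), the joint role of size and density conjectured in [2].

As an example, take an infinite fireball with $K=30$ and let $x\to0$. Then $\gamma=0.0505$, and (7) and (8) confine the $\Xi$ factor to $0.898\le F_2\le0.913$. Equation (1) would give 1.

## 4 Working with the Exchange Ensemble

### 4.1 The Basic Estimate

Let $\Phi(\theta)$ be the vector with components $\sqrt{j_p}\cos p\cdot\theta$ and $\sqrt{j_p}\sin p\cdot\theta$. The link term of (4) is then $\frac12\sum_e|\nabla_e\Phi|^2$. For any real vectors $h_r$ and continuous real functions $f_r$,

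$$\Bigl\langle e^{\sum_r[(-\Delta h)_r\cdot\Phi(\theta_r)+f_r(\theta_r)]}\Bigr\rangle\le e^{\frac12\sum_e|\nabla_eh|^2}\prod_r\Bigl\langle e^{\sum_{r'}f_r(\theta_{r'})}\Bigr\rangle^{1/N}.\tag{11}$$

This is a chessboard estimate [10], and its proof is short. Give each cell the label $(h_r,f_r)$. Let $\mathcal Z$ be the partition function with $\Phi$ replaced by $\Phi-h_r$ and $U$ by $U-f_r$. Let $\mathcal Z_r$ be its value when every cell carries the label of $r$.

Cut the box into two halves by planes bisecting links. The Gaussian kernel across the cut is positive definite. By Cauchy–Schwarz, the ratio $\mathcal Z/\prod_r\mathcal Z_r^{1/N}$ is at most the geometric mean of the ratios obtained by mirroring either half.

Among the finitely many assignments of the given labels, choose one that maximizes the ratio and has the fewest links joining unequal labels. If such a link exists, cut through it. Both mirrored assignments are again maximizers, and one has fewer such links, a contradiction. The maximizer is therefore constant and the ratio is at most 1. A constant $h$ drops out of $\mathcal Z_r$, so this is (11).

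Now define

$$u(\theta)=D^{-1}\sum_pj_p\,p\sin p\cdot\theta,\qquad b(\theta)=\sum_pz_p\,p\sin p\cdot\theta .$$

The gradient of $U$ is $b$ and its Hessian is at most $\chi$. Thus $U(\theta-y)\le U(\theta)-y\cdot b(\theta)+\frac12y\cdot\chi y$. Shifting all angles by $y$ leaves the link term unchanged, so

$$\Bigl\langle e^{\,y\cdot\sum_rb(\theta_r)}\Bigr\rangle\le e^{Ny\cdot\chi y/2}.$$

In (11), take $f_r=\psi_r\cdot b$. Give $h_r$ the sine components $\sqrt{j_p}\,p\cdot\psi_r$ and zero cosine components. For every $\psi$ we obtain

$$\langle e^{Y}\rangle\le e^{(\psi,A\psi)/2},\qquad Y=\sum_r\bigl[(-\Delta\psi)_r\cdot Du(\theta_r)+\psi_r\cdot b(\theta_r)\bigr].\tag{12}$$

### 4.2 Proof of Theorem 2

The upper bound is (6). I prove the lower bounds first for the minimal gas and then for the full spectrum.

**The minimal gas.** Here $u=\sin\theta$ and $b=x\sin\theta$. With $A\psi=t\delta_0$, Eq. (12) reads

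$$\langle e^{t\sin\theta_0}\rangle\le e^{t^2\gamma/2}.$$

Hence $\langle\sin^2\theta_0\rangle\le\gamma$, which is the bound on $F_2$. Next use $y^4\le11(\cosh y-1)$, which follows from the first three terms of the series of $\cosh y-1$. At $t^2=3/\gamma$ it gives $\langle\sin^4\theta_0\rangle\le4.5\gamma^2$.

The density $\rho$ of $\theta_0$ is even, and it is nonincreasing on $[0,\pi]$. To see this, fix $\beta\in(0,\pi)$ and write $\theta_r=\beta-\sigma_rt_r$, with $t_r\in[0,\pi]$ and $\sigma_r=\pm1$. At fixed $t_r$ the signs form an Ising ferromagnet, with couplings $J\sin t_r\sin t_{r'}$ and fields $x\sin\beta\sin t_r\ge0$. Griffiths' first inequality $\langle\sigma_0\rangle\ge0$ gives $\rho(\beta-t)\ge\rho(\beta+t)$.

Consider the two functions

$$(1-\cos\theta)-2\sin^2\theta,\qquad(1-\cos\theta)^2-4\sin^4\theta.$$

Each integrates to zero on $[0,\pi]$ and changes sign once, from negative to positive, at $2\pi/3$. Their means under $\rho$ are therefore nonpositive. The first gives $1-F_1\le2\gamma$. The second, with the identity $2(1-\cos\theta)=\sin^2\theta+(1-\cos\theta)^2$, gives $1-F_1\le\gamma/2+9\gamma^2$. Since $1-\cos s\theta\le s^2(1-\cos\theta)$, Eq. (8) follows.

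**The full spectrum: large angles are rare.** We may assume $\gamma\le1/4$, since otherwise the claim holds by enlarging $C$. Take all components of $\theta$ in $(-\pi,\pi]$.

Lowering the couplings to those of independent minimal gases can only lower $\langle\cos\theta_0^\alpha\rangle$, for each component $\alpha$. So (8) gives $\langle|\theta_0|^2\rangle\le C\gamma$ and $\langle U\rangle\le Cx\gamma$. This remains true if the fugacities in the measure are reduced by a factor up to 2. Integrating with respect to that factor gives

$$\Bigl\langle e^{\tau\sum_rU(\theta_r)}\Bigr\rangle^{1/N}\le e^{C\tau x\gamma},\qquad0\le\tau\le\tfrac12.\tag{13}$$

Let $c_r=1-\cos\theta^\alpha_r$ and $G=(x-J\Delta)^{-1}\delta_0$. Then $0\le G_r\le\gamma$, $\sum_rG_r=1/x$ and $J\sum_e|\nabla_eG|^2\le\gamma$. Because $U(\theta_r)\ge xc_r$,

$$c_0\le\sum_r\bigl[J(-\Delta G)_r\,c_r+G_rU(\theta_r)\bigr].$$

Apply (11) with $f_r=tG_rU$ and $t=\gamma^{-1/2}$. Let the only nonzero component of $h_r$ be $-tJG_r/\sqrt{j_p}$, placed in the cosine component of the unit charge $p$ in direction $\alpha$. Using (13),

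$$\langle e^{tc_0}\rangle\le e^{t^2\gamma+Ct\gamma}\le C.$$

For each fixed $\delta>0$ it follows that

$$\Pr(|\theta_0|>\delta)\le C_\delta\,\gamma^3.\tag{14}$$

**The full spectrum: small angles.** Let $A\psi=q\delta_0$. On each eigenvector of $\chi^{-1/2}D\chi^{-1/2}$, with eigenvalue $\mu>0$, the operator $(1-\mu\Delta)^{-1}$ is a probability kernel. Hence $\sum_r|\psi_r|\le C/x$. The variable in (12) is

$$Y=q\cdot u(\theta_0)+\sum_r\psi_r\cdot(b-\chi u)(\theta_r).$$

We have $|u-\theta|\le C|\theta|^3$ and $|b-\chi\theta|\le Cx|\theta|^3$. Write $\|\cdot\|_n$ for the $L^n$ norm. Minkowski's inequality and translation invariance give

$$\|q\cdot\theta_0-Y\|_n\le C\,\bigl\||\theta_0|^3\bigr\|_n .\tag{15}$$

Applying (12) to multiples of $\psi$ gives $\|Y\|_2^2\le g$ and $\|Y\|_6\le C\sqrt\gamma$.

Use (15) with $n=6$ and unit vectors $q$, and split the right side at $|\theta_0|=\delta$. By (14),

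$$\|\theta_0\|_6\le C\sqrt\gamma+C\delta^2\|\theta_0\|_6+C_\delta\sqrt\gamma.$$

Choosing $C\delta^2\le1/2$ yields $\|\theta_0\|_6\le C\sqrt\gamma$. Now (15) with $n=2$ gives

$$2(1-F_q)\le\langle(q\cdot\theta_0)^2\rangle\le\bigl(\sqrt g+C\gamma^{3/2}\bigr)^2\le g+C\gamma^2.\tag{16}$$

This completes the proof. ∎

### 4.3 Proof of Theorem 3

By Theorem 1, both terms on the left of (9) lie between $0$ and $F_q^C\equiv F_q^C[z]$. We may therefore assume that $w$ is small. An overbar denotes the average over cells.

**Separating the common phase.** Let $\zeta_r$ be $\theta_r-\theta_0$, reduced componentwise to $(-\pi,\pi]$. Put

$$\eta_r=\zeta_r-\bar\zeta,\qquad\varphi=\theta_0+\bar\zeta,\qquad M_p=\overline{e^{ip\cdot\eta}}.$$

Then $\theta_r=\varphi+\eta_r$ modulo $2\pi$. Integrating over $\varphi$ at fixed $\zeta$ gives exactly

$$F_q=\langle\Psi_q(M)\rangle,\qquad\Psi_q(M)=\frac{\mathrm{Re}\,[M_qZ_q(M)]}{Z_0(M)},$$

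$$Z_q(M)=\int d\varphi\;e^{iq\cdot\varphi}\exp\Bigl(\sum_pNz_pM_pe^{ip\cdot\varphi}\Bigr),$$

where $d\varphi$ is normalized. Note that $\Psi_q(1)=F_q^C$ and $\Psi_q(\lambda)=\lambda_qF^C_q[\lambda_pz_p]$.

I claim that on the domain $|M_p|\le1$, $M_{-p}=M_p^*$,

$$\Psi_q(M)=F^C_q\,\bigl[1+\ell(M-1)+O(|M-1|^2)\bigr],\tag{17}$$

where $\ell$ is a real-linear form of norm at most $C$.

Suppose first that $X\le1$. The function $Z_q$ is a power series in $M$ with nonnegative coefficients. Let $a_n$ be the sum of the coefficients of degree $n$, and let $n_0=\sum_\alpha|q^\alpha|$. Then $a_n\le(\kappa X)^n/n!$, while balancing $q$ by unit charges gives $a_{n_0}\ge(X/2)^{n_0}/n_0!$. Consequently $\sum_n n^2a_n\le CZ_q(1)$, which bounds the first two derivatives of $Z_q$ on the domain. The denominator has bounded derivatives and satisfies $1\le Z_0(M)\le e^\kappa$, the lower bound by Jensen's inequality. This proves (17).

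Suppose next that $X\ge1$. Comparison with $X=1$ gives $F^C_q\ge1/C$. Also $|\Psi_q|\le1$, so it suffices to bound two derivatives of $\Psi_q$ in a fixed neighbourhood of $M=1$.

The function $U/x$ has bounded derivatives and dominates $\sum_\alpha(1-\cos\varphi^\alpha)$. Its minimum therefore stays unique and uniformly nondegenerate when $M$ is close to 1. By Laplace's method, covariances of smooth functions of $\varphi$ are $O(X^{-1})$. Third cumulants are $O(X^{-2})$, because the term of order $X^{-3/2}$ is an odd Gaussian moment. The first and second derivatives of $Z_q/Z_0$ are such cumulants multiplied by $O(X)$ and $O(X^2)$. They are bounded, and (17) follows.

**The relative angles are small.** Let $-J\Delta G=\delta_r-\delta_0$, so that $J\sum_e|\nabla_eG|^2\le4w$. Use (11) with $f=0$ and $h=tJG/\sqrt{j_p}$ in one component belonging to a unit charge. It shows that $\sin\theta^\alpha_r-\sin\theta^\alpha_0$ and $\cos\theta^\alpha_r-\cos\theta^\alpha_0$ have moment generating functions at most $e^{4wt^2}$. Hence $\|\zeta_r\|_4$ and $\|\eta_r\|_4$ are $O(\sqrt w)$.

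Put $\Theta=\overline{\eta\eta^T}$. Since $\bar\eta=0$,

$$|M-1|\le C\,\overline{|\eta|^2},\qquad M_p=1-\tfrac12\,p\cdot\Theta p+O\bigl(\overline{|\eta|^3}\bigr).$$

Also $\lambda_p=1-\frac12p\cdot\Gamma'p+O(w^2)$, because $0\le\Gamma'\le w$. Inserting both expansions in (17) gives $F_q=F_q^C(1+O(w))$ and

$$|F_q-\Psi_q(\lambda)|\le CF^C_q\,\bigl(|\langle\Theta\rangle-\Gamma'|+w^{3/2}\bigr).\tag{18}$$

**The mean of $\Theta$.** Assume first that $X\ge X_*=w^{-2/3}$. Then $\gamma\le1/X+w=O(w^{2/3})$. Equations (6) and (16), applied to unit vectors and their pairwise sums, give

$$\langle\theta_0\theta_0^T\rangle=\Gamma+O(\gamma^2).$$

Integration by parts in the common shift of all angles gives $\langle\bar b\,\bar b^T\rangle=N^{-1}\sum_pz_pF_p\,pp^T$. We know that $\|\chi^{-1}\bar b-\bar\theta\|_2=O(\gamma^{3/2})$, that $1-F_p=O(\gamma)$, and that $1/X\le\gamma$. Therefore

$$\langle\bar\theta\,\bar\theta^T\rangle=(N\chi)^{-1}+O(\gamma^2).$$

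Finally $\zeta_r=\theta_r-\theta_0+O(|\theta_r|^3+|\theta_0|^3)$, since the reduction modulo $2\pi$ acts only if one of the angles is at least $\pi/2$ in modulus. Subtracting the two displayed relations gives

$$\langle\Theta\rangle=\Gamma'+O(\gamma^2)=\Gamma'+O(w^{4/3}).$$

If $X<X_*$, scale all fugacities up until $X=X_*$. Along the way,

$$\frac{d\langle\Theta\rangle}{dX}=-\mathrm{Cov}\bigl(\Theta,\bar U/x\bigr)=\sum_p\frac{z_p}x\,\mathrm{Cov}\bigl(\Theta,\Psi_p(M)\bigr)=O(w^2).$$

The second equality follows by conditioning on $\zeta$. The third holds because $\Theta$ and $\Psi_p(M)-\Psi_p(1)$ are both $O(w)$ in $L^2$. Likewise,

$$|d\Gamma'/dX|\le CN^{-2}\sum_{k\ne0}(J\varepsilon)^{-2}\le Cw^2.$$

Both quantities thus change by $O(X_*w^2)=O(w^{4/3})$. So $\langle\Theta\rangle=\Gamma'+O(w^{4/3})$ for every $X$, and (18) proves (9). ∎

## 5 The Threshold in Collision Density

Theorem 3 describes frequent exchange. To see what happens when exchange is infrequent, I return to the minimal gas for the rest of the paper.

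**Theorem 4.** (a) In any network where each cell has $x_r\le x$ and total exchange at most $K<2$,

$$F_{s,r}\le\frac1{s!}\Bigl(\frac x{2-K}\Bigr)^s.\tag{19}$$

(b) In the periodic cube,

$$\Bigl(1-\frac{12W}K\Bigr)\frac{I_1(X)}{I_0(X)}\le F_1\le\frac{I_1(X)}{I_0(X)}.\tag{20}$$

*Proof.* (a) I extend the argument of [11] to $s$ units of charge. For nonnegative integers $\nu_r$ with sum $s$, put $c(\nu)=\langle\cos\sum_r\nu_r\theta_r\rangle$ and $\nu!=\prod_r\nu_r!$. Choose $r$ with $\nu_r\ge1$ and integrate by parts in $\theta_r$. Write the products of sines as differences of cosines, and drop the subtracted terms by Ginibre's inequality. This gives

$$\nu_r\,c(\nu)\le\tfrac x2\,c(\nu-\delta_r)+\tfrac12\sum_{r'}J_{rr'}\,c(\nu-\delta_r+\delta_{r'}).$$

Multiply by $(\nu-\delta_r)!$ and let $T_s=\max_\nu\nu!\,c(\nu)$. Then $2T_s\le xT_{s-1}+KT_s$, with $T_0=1$. Since $s!\,F_{s,r}\le T_s$, Eq. (19) follows.

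(b) The upper bound is Theorem 1. Let $R=I_1/I_0$ and $M=\overline{e^{i\theta}}$. Integrating over the common phase gives $F_1=\langle|M|\,R(X|M|)\rangle$. The function $R(y)/y$ decreases, because the ratio of the series coefficients of $I_1(y)/y$ and $I_0(y)$ decreases. Therefore $F_1\ge\langle|M|^2\rangle R(X)$.

At second order in $h$ and with $f=0$, Eq. (11) is the infrared bound of [10]. It bounds each nonzero Fourier mode of the $\cos\theta$ and $\sin\theta$ correlations by $1/(J\varepsilon)$. Parseval's identity then gives $\langle|M|^2\rangle\ge1-2W/J$. ∎

Let the cube become infinite, and then let strangeness become rare, $x\to0$. For $K<2$ every $F_s$ tends to zero, although the total number of strange hadrons is infinite. For $K>3.04>12W_\infty$ the kaon factor stays above $1-3.04/K$. Since $F_1$ is monotone in $K$, there is a single threshold, and

$$2\le K_c\le3.04 .$$

It is the ordering transition of the three-dimensional rotator. At nonzero $x$ it is rounded by the external field.

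### 5.1 Fireball Shape and Coherence

Real fireballs have surfaces and nonuniform density. The criterion (10) has a local form that covers them. For any region $\mathcal R$ containing the cell $r$, Cauchy–Schwarz gives $(A^{-1})_{rr}\ge1/(1_{\mathcal R},A1_{\mathcal R})$. By (6),

$$F_{s,r}\le\Bigl(1+\frac{s^2}{\sum_{\mathcal R}x+\sum_{\partial\mathcal R}J}\Bigr)^{-1/2},\tag{21}$$

where $\partial\mathcal R$ is the set of links leaving the region.

Conversely, suppose $r$ lies anywhere in a cube of $L^3$ cells, $L\ge2$, on which the fugacities are at least $x$ and the exchanges at least $J$. Whatever lies outside that cube,

$$F_{s,r}\ge1-s^2\Bigl(\frac2{L^3x}+\frac{13}J\Bigr).\tag{22}$$

To prove this, start from the periodic cube of side $2L$ with parameters $x/8$ and $J/8$. Identify each cell with its seven mirror images by infinite exchange. This raises $F_s$ and produces the free cube with parameters $x$ and $J$. Restoring the actual couplings raises $F_s$ again. Equation (22) now follows from (8) and $W\le13/16$.

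Thus a large dense core is close to grand canonical, while cells with little strangeness and few collisions stay suppressed. The division into core and corona [4] is obtained without imposing a boundary between them.

Shape matters as well. An infinite tube has $\gamma=[x(x+4J)]^{-1/2}$, which diverges as $x\to0$. By (6), it cannot lift the suppression of a sufficiently rare charge at any fixed collision density.

The ensemble also fixes where a strange hadron is balanced. Let $S_r$ be the net strangeness of a cell in the periodic box. Define the balance function $\mathcal B$ by

$$\langle S_0S_r\rangle=xF_1\,(\delta_{r0}-\mathcal B_r).$$

Conservation gives $\sum_r\mathcal B_r=1$. This is the kernel that is prescribed in [6].

**Theorem 5.** With $\xi^2=J/x$,

$$\frac1{1+\xi^2\varepsilon(k)/F_1}\le\hat{\mathcal B}(k)\le\frac1{1+F_1\xi^2\varepsilon(k)},\qquad1-F_2=\frac{2F_1\mathcal B_0}x .\tag{23}$$

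*Proof.* Two derivatives with respect to local chemical potentials give

$$\langle S_0S_r\rangle=xF_1\delta_{r0}-x^2E_r,\qquad E_r=\langle\sin\theta_0\sin\theta_r\rangle.$$

Thus $\mathcal B=xE/F_1$ and $\hat E(0)=F_1/x$. The identity in (23) is $1-F_2=2E_0$.

Take $h$ as in (12) and $f_r=(x/F_1)\psi_r\sin\theta$. Expanding (11) to second order, and using the value of $\hat E(0)$, gives $\hat E(k)\le(J\varepsilon+x/F_1)^{-1}$.

For the other bound, let $\partial=\sum_r\psi_r\,\partial/\partial\theta_r$. Then

$$\Bigl\langle\partial H\sum_r\psi_r\sin\theta_r\Bigr\rangle=F_1(\psi,\psi),\qquad\langle(\partial H)^2\rangle\le\bigl(\psi,(xF_1-J\Delta)\psi\bigr).$$

Cauchy–Schwarz with a real plane wave $\psi$ gives $\hat E(k)\ge F_1^2/(xF_1+J\varepsilon)$. ∎

These are rotator bounds of Mermin and infrared type; for related refinements of the infrared bound see [15]. Here they show that the balance function is Lorentzian in $k$, with range $\xi$, up to a factor between $F_1$ and $1/F_1$.

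This range can be compared with the volume that a fit of Eq. (1) would return. Matching (7) to $I_s(y)/I_0(y)\simeq1-s^2/2y$ gives $nV_c\simeq1/\gamma$. In an infinite three-dimensional fireball with $J\gg\max(1,x)$,

$$V_c\simeq\frac{v\,\xi^2}{W_\infty}\simeq0.66\,\frac Kn .\tag{24}$$

The correlation volume is proportional to the collision density. It grows as the square of the balancing range, so it can be much smaller than the volume $v\xi^3$ over which the charges are actually balanced.

The coherence proposed in [2] appears here as alignment of the projection phases $\theta_r$. The weight (3) is a product of positive local factors, so this alignment does not require interference between amplitudes.

These conclusions have limits. They are theorems about the ensemble (3), which I have not derived from QCD. They use Boltzmann statistics and, for the full spectrum, zero net charge densities. The cell volume and the conversion from collision density to $K$ are physical inputs, and I have made no fit to data. The $\phi$ meson is unsuppressed, as in other hadron-level canonical models, and needs a quark-level mechanism such as that of [5].

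Within these limits the model can be tested. In a large homogeneous fireball with frequent exchange, the residual deficits of $K$, $\Xi$ and $\Omega$ due to strangeness conservation stand in the ratio $1:4:9$. They fall inversely with the collision density and are not removed by further increase of the volume.
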